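\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\supp}{\operatorname{supp}}

\title{Curves in the support of super-Brownian motion with stable branching in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

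\begin{document}

\maketitle

\begin{abstract}
We show that, at a fixed time, the support of super-Brownian motion with $(1+\beta)$-stable branching contains non-degenerate curves in every dimension $d\le 4/\beta-C$, where $C$ is a universal constant. Delmas (1999) proved that the support is totally disconnected when $d>4/\beta$, so this determines the critical dimension up to an additive constant. In particular, singularity of the measure, which sets in at $d=2/\beta$, does not force the support to be totally disconnected. The curves can be chosen so that their Hausdorff dimension is within a universal constant of that of the whole support. The proof adapts the scale-by-scale refinement of paths that Ding, Gwynne, and Zhuang introduced for thick points of log-correlated fields.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The support of super-Brownian motion}

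Let $d\ge1$ and $\beta\in(0,1]$. For a bounded measurable function $f\ge0$ on $\R^d$, let $V_tf$ be the unique bounded non-negative mild solution of
\begin{equation}\label{eq:pde}
\partial_t u=\tfrac12\Delta u-u^{1+\beta},\qquad u(0,\cdot)=f .
\end{equation}
Super-Brownian motion with $(1+\beta)$-stable branching, started from a finite measure $\mu$, is the measure-valued Markov process $(X_t)_{t\ge0}$ with
\[
\E\big[e^{-\langle X_t,f\rangle}\big]=e^{-\langle\mu,V_tf\rangle}.
\]
The case $\beta=1$ is the classical process. For $\beta<1$, it is the scaling limit of critical branching Brownian motions whose offspring law has a tail of index $1+\beta$. See~\cite{LeGall,Perkins-notes} for background. We write $S_t$ for the closed support of $X_t$.

The size of $S_t$ is well understood. For fixed $t>0$, the measure $X_t$ is absolutely continuous if $d<2/\beta$ and singular if $d\ge2/\beta$~\cite{Fleischmann}. On the event $X_t\neq0$, the Hausdorff dimension of $S_t$ is $\min\{d,2/\beta\}$~\cite{Delmas}.

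Much less is known about its topology. The basic question is whether $S_t$ is totally disconnected in the singular regime. For $\beta=1$ and $d\ge3$, Tribe~\cite{Tribe} showed that the connected component of $X_t$-almost every point is a singleton. Perkins~\cite{Perkins-ICM} proved total disconnectedness for $\beta=1$ and $d\ge4$ (see also~\cite{Abraham}), and the cases $d=2,3$ are posed as an open problem in~\cite[Section III.6]{Perkins-notes}. For general $\beta$, the best result is due to Delmas.

\begin{theorem}[\cite{Delmas}]\label{thm:delmas}
If $d>4/\beta$, then for each $t>0$ the set $S_t$ is almost surely totally disconnected.
\end{theorem}

This leaves the range $2/\beta\le d\le4/\beta$, which contains more and more dimensions as $\beta$ decreases. We know of no earlier result that produces a non-singleton component of $S_t$ anywhere in this range. We answer the question in all but boundedly many of these dimensions, and the answer is negative. By a \textbf{curve} we mean the image of a continuous map from $[0,1]$ to $\R^d$.

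\begin{theorem}\label{thm:main}
There is a universal constant $C_*$ with the following property. Let $\beta\in(0,1]$ and $1\le d\le 4/\beta-C_*$. Then for each finite initial measure and each $t>0$, almost surely, for every open set $U$ that meets $S_t$, the set $S_t\cap U$ contains a curve of Hausdorff dimension at least
\[
\min\Big\{d,\ \frac2\beta-\frac{C_*}{2}\Big\}>0 .
\]
\end{theorem}

Let $d_c(\beta)$ be the largest $d$ for which $S_t$ has a non-singleton component with positive probability. The two theorems give, for small $\beta$,
\begin{equation}\label{eq:dc}
\frac4\beta-C_*-1\le d_c(\beta)\le\frac4\beta .
\end{equation}

\begin{remark}
\begin{enumerate}
\item (What is not covered) The constant $C_*$ is large and we have not tried to reduce it. Theorem~\ref{thm:main} is therefore vacuous unless $\beta$ is small. In particular, it does not decide the classical case $\beta=1$, $d\in\{2,3\}$.

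\item (The value $4/\beta$) The proof of Theorem~\ref{thm:delmas} shows that the descendants of two different individuals occupy disjoint sets once $d$ exceeds twice the dimension of $S_t$. By~\eqref{eq:dc}, this is the only obstruction to connectivity, up to a bounded shift of the dimension. Near the threshold, $S_t$ has codimension about $d/2$ and still contains curves of nearly its own dimension.

\item (The role of heavy tails) We build the curves out of branching events with about $\beta^{-1/\beta}$ offspring. Large branching events are also responsible for the irregularity of the density found by Mytnik and Perkins~\cite{MP} for $d<2/\beta$.
\end{enumerate}
\end{remark}

\subsection{Overview of the proof}

Our starting point is the method by which Ding, Gwynne, and Zhuang~\cite{DGZ} found paths of thick points of the log-correlated Gaussian field. They obtain a continuous path as a limit of discrete paths, each of which refines every edge of the previous one. In high dimensions an edge has many disjoint refinements, and a first and second moment computation shows that the constraints from all scales can be met at once. Their discrete paths live on deterministic lattices. The support of $X_t$ is too sparse for that, so we let the process itself supply the vertices.

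In Section~\ref{sec:reduced}, we represent $X_t$ through its reduced process, a self-similar branching Brownian motion formed by the ancestors of the population alive at time $t$. We also include the short proof of Theorem~\ref{thm:delmas}.

Section~\ref{sec:curves} contains the main argument. The vertices of our discrete paths are very large branching events, which we call nodes. The edges are pairs of nodes that are close relative to their scale. A refinement of an edge consists of two lines of descent, one from each endpoint, that end in another edge at a much finer scale. We count refinements with a weight under which the two lines form a Brownian bridge. Comparing the first two moments shows that, for $d\le4/\beta-C$, an edge has many disjoint refinements with overwhelming probability. A few edges still fail, and we remove them by a recursion in the spirit of Chayes, Chayes, and Durrett~\cite{CCD}. The endpoints of a surviving edge have limit sets that intersect. Since the children of a node are close to one another, discrete paths can then be refined forever, as in Hata's connectedness criterion for self-similar sets~\cite{Hata}.

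In Section~\ref{sec:proof}, we pass from a single dimension and positive probability to the full statement of Theorem~\ref{thm:main}. Section~\ref{sec:open} collects some open problems.

\subsection{Basic notations}

\subsubsection*{Numbers}

The letters $c$ and $C$ denote positive constants whose values may vary between occurrences. In Section~\ref{sec:curves} they are universal, as are the constants implicit in $O(\cdot)$. Constants with a subscript keep their value throughout.

\subsubsection*{Sets and Gaussian vectors}

We write $|\cdot|$ for the Euclidean norm or the cardinality of a set, $\dim_H$ for Hausdorff dimension, and $\overline{\dim}_B$ for upper box dimension. The density of the normal law $N(0,sI_d)$ is $\varphi_s$, and $P_sf=\varphi_s*f$. We use the following standard estimate. If $\zeta$ has law $N(y,\sigma^2I_d)$ with $|y|^2\le d$ and $\sigma\le1$, then for each $\epsilon>0$ there is $c(\epsilon)>0$ such that
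\begin{equation}\label{eq:conc}
\PP\big[\,\big||\zeta|^2-\E|\zeta|^2\big|\ge\epsilon d\,\big]\le Ce^{-c(\epsilon)d}.
\end{equation}

\section{The reduced process}\label{sec:reduced}

This section describes $X_t$ and its support in terms of a particle system. The description is well known; see~\cite{DP} and~\cite[Section 2.7]{DLG}. We give the proofs in the form that we need.

If $u$ solves~\eqref{eq:pde}, then so does $(r,x)\mapsto t^{1/\beta}u(tr,\sqrt t\,x)$. After changing the initial measure, we may therefore assume that $t=1$.

\subsection{The particle system}

Let $(p_k)_{k\ge2}$ be the probability distribution with generating function
\[
\Phi(y)=\frac{(1-y)^{1+\beta}-1+(1+\beta)y}{\beta},\qquad\text{that is,}\qquad p_k=\frac{1+\beta}{k(k-1)}\prod_{j=1}^{k-2}\Big(1-\frac\beta j\Big).
\]
Its mean is $1+1/\beta$. Taking successive differences, one checks that
\begin{equation}\label{eq:tail}
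\sum_{k\ge n}kp_k=\frac{1+\beta}{\beta}\prod_{j=1}^{n-2}\Big(1-\frac\beta j\Big)\qquad\text{for all }n\ge2 .
\end{equation}

In the \textbf{reduced process}, each particle branches at rate $1$ and is then replaced by $k$ offspring at the same position with probability $p_k$. Particles move as independent Brownian motions run with the clock $\tau\mapsto1-e^{-\tau}$. Thus the displacement between times $\tau<\tau'$ has law $N(0,(e^{-\tau}-e^{-\tau'})I_d)$. The motions are independent of the genealogy, and no particle dies without offspring.

The process is self-similar. The descendants of a particle located at $x$ at time $\tau_0$ form a copy of the process started from one particle at the origin, with time shifted by $\tau_0$ and space mapped by $y\mapsto x+e^{-\tau_0/2}y$.

The \textbf{ancestral line} of a particle records its past trajectory, together with the times and offspring numbers of the branching events on it. The next lemma is the usual many-to-one formula.

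\begin{lemma}\label{lem:many-to-one}
Start from one particle at time $\tau_1$, and fix a property of the branching events on an ancestral line. The expected number of particles at time $\tau_2$ whose line has this property equals $e^{(\tau_2-\tau_1)/\beta}$ times the probability of the property for the Poisson process on $[\tau_1,\tau_2]$ in which events with $k$ offspring occur at rate $kp_k$.
\end{lemma}

\begin{proof}
The expected number of lines with events $(t_i,k_i)_{i\le n}$ is $e^{-(\tau_2-\tau_1)}\prod_ik_ip_{k_i}\,dt_i$. The corresponding Poisson probability is $e^{-(1+1/\beta)(\tau_2-\tau_1)}\prod_ik_ip_{k_i}\,dt_i$.
\end{proof}

Put $\fv(s)=(\beta s)^{-1/\beta}$. Start the reduced process at time $0$ from a Poisson point process of intensity $\fv(1)\mu$, and let $Z_\tau$ be the counting measure of the particles at time $\tau$.

\begin{lemma}\label{lem:limit}
Almost surely, $Z_n/\fv(e^{-n})$ converges vaguely as $n\to\infty$ along the integers. The limit $Y$ has the law of $X_1$. If $\sigma$ is a particle alive at an integer time, then its descendants have a limit $Y^\sigma$ under the same normalization, and $Y^\sigma\neq0$ almost surely.
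\end{lemma}

\begin{proof}
The process $\langle Z_\tau,P_{e^{-\tau}}f\rangle/\fv(e^{-\tau})$ is a non-negative martingale for every bounded $f\ge0$. Applying this to $f=1$ and to a countable dense family of compactly supported continuous functions gives the almost sure convergence.

To identify the limit, let $g:\R^d\to[0,1]$ be continuous, and let $s>0$ and $r\ge0$ satisfy $s+r\le1$. Start one particle at $x$ at time $-\log(s+r)$. Set $w(r,x)=1-\E\prod_y(1-g(y))$, where the product runs over the positions at time $-\log s$. Conditioning on the first branching event shows that $w$ is a mild solution of
\[
\partial_rw=\tfrac12\Delta w+\frac{1-\Phi(1-w)-w}{s+r}=\tfrac12\Delta w+\frac{w-w^{1+\beta}}{\beta(s+r)},\qquad w(0,\cdot)=g .
\]
Since $\fv'(s)=-\fv(s)^{1+\beta}=-\fv(s)/(\beta s)$, the function $\fv(s+r)w(r,x)$ solves~\eqref{eq:pde}. Hence
\[
w(r,\cdot)=\frac{V_r(\fv(s)g)}{\fv(s+r)}.
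\]
Take $g=1-e^{-f/\fv(s)}$ with $f\ge0$ continuous and compactly supported, and let $s\to0$ with $s+r$ fixed. For a particle $\sigma$ located at $x$ at time $n$, we obtain
\[
1-\E\big[e^{-\langle Y^\sigma,f\rangle}\big]=\frac{V_{e^{-n}}f(x)}{\fv(e^{-n})} .
\]
With $n=0$, the Poisson formula gives $\E[e^{-\langle Y,f\rangle}]=e^{-\langle\mu,V_1f\rangle}$. Finally, for a constant $a$ we have $V_sa=(a^{-\beta}+\beta s)^{-1/\beta}$, which tends to $\fv(s)$ as $a\to\infty$. Letting $f$ increase to $\infty$ therefore shows that $Y^\sigma\neq0$ almost surely.
\end{proof}

The conclusions of Theorems~\ref{thm:delmas} and~\ref{thm:main} are universally measurable properties of the measure $X_1$, so it is enough to prove them for $Y$.

\subsection{The support and the proof of Theorem~\ref{thm:delmas}}

We call $y\in\R^d$ a \textbf{limit point} of the reduced process if $y=\lim_jy_j$, where $y_j$ is the position of some particle at time $\tau_j$ and $\tau_j\to\infty$. Let $r_n=\sum_{j\ge n}je^{-j/2}$, so that $r_n=O(ne^{-n/2})$.

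\begin{lemma}\label{lem:support}
Almost surely, the following holds for all large integers $n$. For each particle $\sigma$ alive at time $n$, the set $\supp Y^\sigma$ is non-empty and lies within distance $r_n$ of the position of $\sigma$ at time $n$. Moreover, every limit point belongs to $\supp Y$.
\end{lemma}

\begin{proof}
Consider the particles at time $n+1$ whose trajectory moves farther than $ne^{-n/2}$ from its time-$n$ position during $[n,n+1]$. By the reflection principle, their expected number is at most $Ce^{n/\beta}e^{-n^2/(2d)}$. By the Borel--Cantelli lemma, there are none for large $n$. All descendants of $\sigma$ then stay within distance $r_n$ of its time-$n$ position, which together with Lemma~\ref{lem:limit} gives the first claim. It follows that every particle is within distance $2r_n$ of the closed set $\supp Y$ at all times in $[n,n+1]$. This gives the second claim.
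\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delmas}]
Condition on the process up to an integer time $n$, and let $\sigma\neq\sigma'$ be two particles alive at that time. Suppose that $\supp Y^\sigma$ meets $\supp Y^{\sigma'}$. By Lemma~\ref{lem:support}, for all large $j$ the two particles have descendants at time $j$ within distance $2r_j$ of each other. The expected number of such pairs is at most $Ce^{2j/\beta}r_j^d$, with $C$ independent of $j$. This tends to $0$ when $d>4/\beta$. So for all large $n$, the set $\supp Y$ is a finite disjoint union of compact sets of diameter at most $2r_n$.
\end{proof}

\section{Construction of curves}\label{sec:curves}

The aim of this section is to prove Theorem~\ref{thm:main} with positive probability and in a single dimension close to $4/\beta$.

\begin{proposition}\label{prop:main}
There are universal constants $C_0,\beta_0>0$ such that the following holds for $\beta\le\beta_0$ and $d=\lfloor4/\beta-C_0\rfloor$. Start the reduced process in $\R^d$ from one particle. With positive probability, its set of limit points contains a curve of Hausdorff dimension at least $d-2/\beta$.
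\end{proposition}

In Section~\ref{subsec:nodes}, we define nodes and refinements. In Section~\ref{subsec:moments}, we show that refinements are abundant. In Section~\ref{subsec:linked}, we deduce that most close pairs of nodes can be refined forever. In Section~\ref{subsec:curve}, we assemble the curve and bound its dimension.

The constant $C_0$ is chosen after Lemma~\ref{lem:genealogy}, whose statement does not involve $d$. Everywhere else in this section, $d=\lfloor4/\beta-C_0\rfloor$ and $\beta$ is sufficiently small. In particular, $d$ is large and $1/\beta=d/4+O(1)$.

\subsection{Nodes and refinements}\label{subsec:nodes}

We fix the parameters
\begin{gather*}
\delta=10^{-3},\qquad \eta=\delta/10,\qquad\lambda=e^{-2\delta},\qquad K=\lceil\beta^{-1/\beta}\rceil,\qquad K_\pm=Ke^{\pm\eta/\beta},\\
\rho=9\sqrt{\delta d},\qquad R=d^2,\qquad M=d^4,\qquad G=\lfloor K/M\rfloor ,
\end{gather*}
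and the time windows $J_n=[2n\delta,(2n+1)\delta]$ for $n\ge0$. A \textbf{burst} is a branching event whose number of offspring lies in $[K,K_+]$. We refer to these offspring, each with all its descendants, as the \textbf{branches} of the burst. We write $x_u$ for the position of a burst $u$.

\begin{definition}[Nodes]\label{def:nodes}
Fix one or two bursts occurring in $J_0$, neither of which descends from the other, and call them \textbf{nodes} of generation $0$. Let $u$ be a node of generation $n$. A burst $a$ that descends from $u$ is a \textbf{child} of $u$, and a node of generation $n+1$, if
\begin{enumerate}[(a)]
\item $a$ is the first burst in $J_{n+1}$ on its ancestral line;
\item $|x_a-x_u|\le\rho\lambda^{n/2}$.
\end{enumerate}
Two distinct nodes $u,v$ of generation $n$ are \textbf{close} if $|x_u-x_v|\le\sqrt{d/2}\,\lambda^{n/2}$.
\end{definition}

Since $2\rho\le\sqrt{\lambda d/2}$, any two distinct children of a node are close. Every node has finitely many children.

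The \textbf{type} of a node consists of its time, its position and its number of branches. Whether a branching event is a node depends only on its ancestral line, and two nodes of the same generation never descend from one another. So, given the ancestral lines of one or two nodes of generation $n$, their branches are independent. By self-similarity, after shifting time by $2n\delta$ and rescaling space by $\lambda^{-n/2}$, they behave like the branches of nodes of generation $0$. All estimates below are conditional on the types of the nodes involved, and uniform in these types.

Distinct nodes of generation $n+l$ have distinct descendants at the end of $J_{n+l}$. Hence, by Lemma~\ref{lem:many-to-one}, for any branch of a node $u$,
\begin{equation}\label{eq:count}
\E\big[\text{number of nodes in this branch that are $l$ generations below $u$}\big]\le e^{(2l+1)\delta/\beta}.
\end{equation}

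For $1\le i\le M$, we call the branches numbered $(i-1)G+1,\dots,iG$ the $i$-th \textbf{block} of the node.

\begin{definition}[Refinements]\label{def:refine}
Let $u$ and $v$ be close. A \textbf{refinement} of $(u,v)$ in block $i$ is a pair of sequences $u=u_0,u_1,\dots,u_R$ and $v=v_0,v_1,\dots,v_R$ with the following properties. Each term is a child of the preceding one, $u_1$ lies in block $i$ of $u$, $v_1$ lies in block $i$ of $v$, and $u_R$ and $v_R$ are close.
\end{definition}

\begin{proposition}\label{prop:refine}
Let $u$ and $v$ be close, and let $1\le i\le M$. With probability at least $1/2$, there is a refinement of $(u,v)$ in block $i$.
\end{proposition}

\subsection{First and second moment estimates}\label{subsec:moments}

We now prove Proposition~\ref{prop:refine}. By self-similarity, we may assume that $u$ and $v$ have generation $0$. Let $\theta,\theta'\in[0,\delta]$ be their times, and let $z=x_u-x_v$, so that $|z|^2\le d/2$. Let $T=(2R+1)\delta$ be the right endpoint of $J_R$. We treat the genealogy and the trajectories separately.

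Let $\kappa(\tau)=K_-$ for $\tau<2\delta$, and $\kappa(\tau)=K_+$ for $\tau\ge2\delta$. Let $\cA$ be the set of particles at time $T$ in block $i$ of $u$ whose ancestral line after $u$ satisfies two conditions:
\begin{itemize}
\item each branching event on it, at a time $\tau$ say, has at most $\kappa(\tau)$ offspring;
\item it contains a burst in each of $J_1,\dots,J_R$.
\end{itemize}
The set $\cA$ depends only on the genealogy.

The \textbf{split time} of $\sigma_1,\sigma_2\in\cA$ is the symbol $\circ$ if they lie in different branches of $u$. It is $T$ if $\sigma_1=\sigma_2$, and otherwise it is the time of their last common branching event. Define a measure $\nu$ on $\{\circ\}\cup[\theta,T]$ by
\[
\nu(I)=\frac{\E\big|\{(\sigma_1,\sigma_2)\in\cA^2:\text{ the split time lies in }I\}\big|}{(\E|\cA|)^2}.
\]
Define $\cA'$ and $\nu'$ in the same way for $v$.

\begin{lemma}\label{lem:genealogy}
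There is a universal constant $C_1>0$ such that the following holds for all small $\beta$ and any values of the integers $R\ge1$ and $1\le G\le K$. We have $\nu(\{\circ\})\le1$, and on $[\theta,T]$,
\[
\nu(d\tau)\le\frac{2\kappa(\tau)}{\beta G}\,e^{C_1(\tau+1)-(\tau-\theta)/\beta}\,\big(d\tau+\boldsymbol\delta_T(d\tau)\big),
\]
where $\boldsymbol\delta_T$ is the unit mass at $T$.
\end{lemma}

\begin{proof}
The logarithm of the product in~\eqref{eq:tail} is $-\beta\log n+O(\beta)$, uniformly in $n\ge2$ and $\beta\le1/2$. Hence, for each fixed $y\in\R$,
\[
\sum_{k>Ke^{y/\beta}}kp_k\longrightarrow e^{-y}\qquad\text{as }\beta\to0 .
\]
So in the Poisson process of Lemma~\ref{lem:many-to-one}, events with more than $K_-$ offspring, events with more than $K_+$ offspring, and bursts have rates tending to $e^{\eta}$, $e^{-\eta}$, and $1-e^{-\eta}$, respectively.

Divide $[\theta,T]$ into the periods $I_n=[2n\delta,(2n+2)\delta)\cap[\theta,T]$, $0\le n\le R$. The conditions defining $\cA$ amount to one condition for each period. For the Poisson process, these conditions are independent. By the previous paragraph, their probabilities $\varrho_0,\dots,\varrho_R$ are at least a universal constant $\varrho\in(0,1)$. Lemma~\ref{lem:many-to-one} gives
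\[
\E|\cA|=G\,e^{(T-\theta)/\beta}\prod_{n=0}^R\varrho_n .
\]

Different branches are independent, so $\nu(\{\circ\})=(G-1)/G\le1$. Next, consider pairs that split at a time $\tau<T$ in $I_n$. We keep only the conditions in the periods after $I_n$ and the bound on the size of the splitting event. The expected number of such pairs is then at most
\[
G\,e^{(\tau-\theta)/\beta}\Big(\sum_{k\le\kappa(\tau)}k(k-1)p_k\Big)\Big(e^{(T-\tau)/\beta}\prod_{l>n}\varrho_l\Big)^2d\tau .
\]
The sum over $k$ is at most $2\kappa(\tau)/\beta$. Dividing by $(\E|\cA|)^2$ and using $2(n+1)\le(\tau+1)/\delta$, we get the claimed density with $C_1=\delta^{-1}\log(1/\varrho)$. The atom at $T$ has mass $1/\E|\cA|$, which obeys the same bound.
\end{proof}

We set $C_0=4C_1+4$, so that $1/\beta-C_1\ge d/4+1$. Since $G\ge K/(2M)$ and $1/\beta=d/4+O(1)$, Lemma~\ref{lem:genealogy} yields
\begin{equation}\label{eq:nu}
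\nu(d\tau)\le Cd^5\,e^{\mp\eta d/4}\,e^{-(d/4+1)(\tau-\theta)}\big(d\tau+\boldsymbol\delta_T(d\tau)\big).
\end{equation}
Here the minus sign applies for $\tau<2\delta$ and the plus sign for $\tau\ge2\delta$. The same bound holds for $\nu'$.

We turn to the trajectories. Let $(\xi_\tau)_{\theta\le\tau\le T}$ and $(\xi'_\tau)_{\theta'\le\tau\le T}$ be the independent motions of two particles started from $x_u$ and $x_v$. Let $\cF_{\tau,\tau'}$ be generated by $\xi$ up to time $\tau$ and $\xi'$ up to time $\tau'$. Set
\[
h=h(\tau,\tau')=e^{-\tau}+e^{-\tau'}-2e^{-T-\delta},\qquad H=h(\theta,\theta')\in[1.99,2],\qquad L_{\tau,\tau'}=\frac{\varphi_{h}(\xi_\tau-\xi'_{\tau'})}{\varphi_H(z)} .
\]
Then $L_{\tau,\tau'}=\E[L_{T,T}\mid\cF_{\tau,\tau'}]$ and $\E L_{\tau,\tau'}=1$.

Let $\Q$ be the probability measure with density $L_{T,T}$. Under $\Q$, the two trajectories are the two ends of a Brownian bridge $\zeta$ of duration $H$ from $x_u$ to $x_v$:
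\[
\xi_\tau=\zeta(e^{-\theta}-e^{-\tau}),\qquad\xi'_{\tau'}=\zeta\big(H-e^{-\theta'}+e^{-\tau'}\big).
\]
The two arguments of $\zeta$ differ by $h(\tau,\tau')$.

Define the barrier
\begin{equation}\label{eq:barrier}
b(\tau,\tau')=\frac d2\log\frac Hh-\frac d3\Big(1-\frac hH\Big)+\delta^2d .
\end{equation}
Let $\Gamma=\big((\theta+\beta\mathbb Z)\cap[\theta,T]\big)\cup\{T\}$, and define $\Gamma'$ likewise from $\theta'$. Let $F$ be the event that the following three conditions hold.
\begin{enumerate}[(F1)]
\item $\log L_{\tau,\tau'}\le b(\tau,\tau')$ for all $(\tau,\tau')\in\Gamma\times\Gamma'$.
\item For $0\le n<R$, the range of each of $\xi$ and $\xi'$ over the times in $[2n\delta,(2n+3)\delta]$ has diameter at most $\rho\lambda^{n/2}$.
\item $|\xi_\tau-\xi'_{\tau'}|\le\sqrt{d/2}\,\lambda^{R/2}$ for all $\tau,\tau'\in J_R$.
\end{enumerate}

\begin{lemma}\label{lem:bridge}
We have $\Q[F]\ge9/10$.
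\end{lemma}

\begin{proof}
Under $\Q$, the vector $\chi=(\xi_\tau-\xi'_{\tau'})/\sqrt h$ has law $N\big(\sqrt h\,z/H,\,(1-h/H)I_d\big)$. Also,
\[
\log L_{\tau,\tau'}=\frac d2\log\frac Hh+\frac{|z|^2}{2H}-\frac{|\chi|^2}{2}.
\]
Since $|z|^2/(2H)\le d/6$, we get
\[
\E_\Q\log L_{\tau,\tau'}=\frac d2\log\frac Hh-\Big(1-\frac hH\Big)\Big(\frac d2-\frac{|z|^2}{2H}\Big)\le b(\tau,\tau')-\delta^2d .
\]
There are $O(d^6)$ grid points. By~\eqref{eq:conc}, condition (F1) fails with $\Q$-probability at most $Cd^6e^{-cd}$.

For the other two conditions, write $\zeta(r)=x_u+W(r)-\frac rH(W(H)+z)$, where $W$ is a standard Brownian motion. Fix an interval $[r_0,r_0+l]\subset[0,H]$ with $l\le4\delta$. By L\'evy's maximal inequality and~\eqref{eq:conc}, with probability at least $1-Ce^{-cd}$,
\[
\sup_{r\le l}|W(r_0+r)-W(r_0)|\le2\sqrt{ld}\qquad\text{and}\qquad|W(H)|\le2\sqrt d .
\]
On this event, the range of $\zeta$ over the interval has diameter at most
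\[
4\sqrt{ld}+\frac{3l\sqrt d}{H}\le5\sqrt{ld}.
\]
For (F2), we use $2R$ intervals, of lengths $l\le3\delta\lambda^n$, and the inequality $5\sqrt3\le9$. For (F3), we use one interval, of length $h(2R\delta,2R\delta)\le4\delta\lambda^R$, and the inequality $10\sqrt\delta\le\sqrt{1/2}$. A union bound completes the proof.
\end{proof}

The next lemma compares the barrier with the decay in~\eqref{eq:nu}. This is where the value $d/4$ appears.

\begin{lemma}\label{lem:barrier}
Let $\tau\in[\theta,T]$ and $\tau'\in[\theta',T]$. Let $\hat\tau\in\Gamma$ and $\hat\tau'\in\Gamma'$ be obtained by rounding up, and put $s=(\tau-\theta)+(\tau'-\theta')$. Then
\[
b(\hat\tau,\hat\tau')\le\Big(\frac d4+\frac12\Big)s+2\delta^2d+3-0.15\,\delta d\cdot\mathbf 1\{\max(\tau,\tau')\ge2\delta\}.
\]
\end{lemma}

\begin{proof}
Write $h=h(\hat\tau,\hat\tau')$ and $\bar h=e^{-\hat\tau}+e^{-\hat\tau'}$. By the inequality of arithmetic and geometric means,
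\[
\frac H{\bar h}\le\frac{e^{-\theta}+e^{-\theta'}}{2e^{-(\hat\tau+\hat\tau')/2}}\le\cosh\Big(\frac{\theta-\theta'}2\Big)e^{s/2+\beta}\le e^{\delta^2/8+s/2+\beta}.
\]
Since $\beta d\le4$, this gives
\[
\frac d2\log\frac{H}{\bar h}\le\frac d4s+\delta^2d+2 .
\]

Next we bound $\frac d2\log(\bar h/h)$. Recall that $T\ge2\delta d^2$. If $\min(\hat\tau,\hat\tau')\le T/2$, then $h/\bar h\ge1-2e^{-T/2}$, so $\frac d2\log(\bar h/h)\le1$. Otherwise $s\ge\delta d^2$ and $h/\bar h\ge1-e^{-\delta}$, so $\frac d2\log(\bar h/h)\le4d\le s/2$.

Finally, the middle term of~\eqref{eq:barrier} is never positive. If $\max(\tau,\tau')\ge2\delta$, then $H-h\ge e^{-\delta}-e^{-2\delta}\ge0.9\delta$, and hence $\frac d3(1-h/H)\ge0.15\,\delta d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Let $\Psi=L_{T,T}\mathbf 1_F$, viewed as a function of two trajectories. Consider the weighted count
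\[
\cN=\sum_{\sigma\in\cA}\sum_{\sigma'\in\cA'}\Psi(\text{trajectory of }\sigma,\ \text{trajectory of }\sigma').
\]
Suppose that the term of $(\sigma,\sigma')$ is positive. For $1\le n\le R$, let $u_n$ and $v_n$ be the first bursts in $J_n$ on the ancestral lines of $\sigma$ and $\sigma'$. By (F2) and (F3), these bursts form a refinement in block $i$. So it suffices to show that $\PP[\cN>0]\ge1/2$.

Let $m=\E|\cA|\cdot\E|\cA'|$. The motions are independent of the genealogy, so $\E\cN=m\,\Q[F]\ge0.9\,m$.

For the second moment, condition on the genealogy. Take $\sigma_1,\sigma_2\in\cA$ with split time $\tau$, and $\sigma_1',\sigma_2'\in\cA'$ with split time $\tau'$. The pairs of trajectories of $(\sigma_1,\sigma_1')$ and $(\sigma_2,\sigma_2')$ agree up to $(\tau,\tau')$ and are conditionally independent afterwards. Therefore
\[
\frac{\E\cN^2}{m^2}=\iint\psi(\tau,\tau')\,\nu(d\tau)\,\nu'(d\tau'),\qquad\psi(\tau,\tau')=\E\big[\E[\Psi\mid\cF_{\tau,\tau'}]^2\big].
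\]
Here $\circ$ is read as $\theta$ in the first variable and as $\theta'$ in the second.

The point $(\circ,\circ)$ contributes at most $\Q[F]^2\le1$. For the other points, (F1) gives
\[
\E[\Psi\mid\cF_{\hat\tau,\hat\tau'}]\le\min\big\{L_{\hat\tau,\hat\tau'},\,e^{b(\hat\tau,\hat\tau')}\big\}.
\]
By Jensen's inequality,
\[
\psi(\tau,\tau')\le\psi(\hat\tau,\hat\tau')\le e^{b(\hat\tau,\hat\tau')}\,\E L_{\hat\tau,\hat\tau'}=e^{b(\hat\tau,\hat\tau')}.
\]
We now combine Lemma~\ref{lem:barrier} with~\eqref{eq:nu}. Each variable different from $\circ$ leaves a factor $e^{-(\tau-\theta)/2}$ or $e^{-(\tau'-\theta')/2}$, whose integral is bounded. There are two regions to consider.
\begin{itemize}
\item Neither variable is at least $2\delta$, and at least one is different from $\circ$. This region contributes at most $Cd^{10}\exp(2\delta^2d-\eta d/4)=Cd^{10}e^{-0.023\,\delta d}$.
\item Some variable is at least $2\delta$. This region contributes at most $Cd^{10}\exp(2\delta^2d+\eta d/2-0.15\,\delta d)=Cd^{10}e^{-0.098\,\delta d}$.
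\end{itemize}
So $\E\cN^2\le1.1\,m^2$ for large $d$. By the Cauchy--Schwarz inequality, $\PP[\cN>0]\ge0.81/1.1>1/2$.
\end{proof}

\subsection{Linked pairs}\label{subsec:linked}

A refinement of a close pair creates new pairs, which have to be refined in turn. The following definition tolerates a few failures at each step.

\begin{definition}[Linked pairs]\label{def:linked}
Every close pair is \textbf{$0$-linked}. Suppose that $j$-linked pairs have been defined.
\begin{enumerate}[(a)]
\item A pair of distinct branches of a node is \textbf{$j$-faulty} if there are two children of the node, one in each of these branches, that are not $j$-linked.
\item A node is \textbf{$j$-good} if at least four of its branches contain children and it has no two disjoint $j$-faulty pairs of branches. It is \textbf{$j$-perfect} if it is $j$-good and has no $j$-faulty pair.
\item A close pair $(u,v)$ is \textbf{$(j+1)$-linked} if $u$ and $v$ are $j$-good and the following holds for at least five values of $i$. There is a refinement of $(u,v)$ in block $i$ such that $u_1,\dots,u_{R-1},v_1,\dots,v_{R-1}$ are $j$-perfect and $(u_R,v_R)$ is $j$-linked.
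\end{enumerate}
We say \textbf{linked}, \textbf{good}, or \textbf{perfect} if the corresponding property holds for all $j$. We say \textbf{faulty} if it holds for some $j$.
\end{definition}

By induction, being $j$-linked, $j$-good, or $j$-perfect becomes more restrictive as $j$ increases. A node has finitely many children and a close pair has finitely many refinements. Hence (a), (b), and (c) remain true with the indices $j$ and $j+1$ removed. Whether a close pair is $j$-linked depends only on the types of the two nodes and on their descendants.

\begin{lemma}\label{lem:linked}
Let $\epsilon=e^{-d^4/3}$. A close pair is linked with probability at least $1-4\epsilon$.
\end{lemma}

\begin{proof}
Let $q_j$ be the supremum, over the types of a close pair, of the probability that it is not $j$-linked. We have $q_0=0$, and we show by induction that $q_j\le4\epsilon$. We will use that $\log K_+=O(d\log d)$ and $(2R+1)\delta/\beta\le d^3/100$.

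Different blocks are independent. By Proposition~\ref{prop:refine} and Hoeffding's inequality, a close pair has refinements in at least six blocks with probability at least $1-\epsilon$. Applying this to a node and an independent copy of the same type, we see that a node has children in at least four branches with probability at least $1-\epsilon$.

Any two children of a node are close. By~\eqref{eq:count} and the independence of branches, a given pair of branches is $j$-faulty with probability at most $e^{6\delta/\beta}q_j$. These events are independent for disjoint pairs of branches. Therefore, for any node $u$,
\begin{align}
\PP[u\text{ is not $j$-good}]&\le\epsilon+K_+^4e^{12\delta/\beta}q_j^2\le\epsilon+e^{d^3}q_j^2,\label{eq:good}\\
\PP[u\text{ is not $j$-perfect}]&\le\epsilon+K_+^2e^{6\delta/\beta}q_j .\label{eq:perfect}
\end{align}

Now let $u$ and $v$ be close. Call $i$ \emph{spoiled} if one of the following occurs.
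\begin{itemize}
\item Block $i$ of $u$ or of $v$ contains a node, between $1$ and $R-1$ generations below, that is not $j$-perfect.
\item The two $i$-th blocks contain one node each, $R$ generations below, and these two nodes are close but not $j$-linked.
\end{itemize}
By~\eqref{eq:count},~\eqref{eq:perfect}, and a union bound, $i$ is spoiled with probability at most
\[
2RG\,e^{d^3/100}\big(\epsilon+K_+^2e^{6\delta/\beta}q_j\big)+G^2e^{d^3/50}q_j\le e^{d^3}(\epsilon+q_j).
\]
These events are independent for different $i$.

The pair $(u,v)$ is $(j+1)$-linked provided that both nodes are $j$-good, at least six blocks contain a refinement, and at most one index is spoiled. Together with~\eqref{eq:good}, this gives
\[
q_{j+1}\le2\big(\epsilon+e^{d^3}q_j^2\big)+\epsilon+M^2e^{2d^3}(\epsilon+q_j)^2 .
\]
If $q_j\le4\epsilon$, the right-hand side is at most $3\epsilon+57M^2e^{2d^3}\epsilon^2$, which is at most $4\epsilon$ for large $d$. The lemma follows on letting $j\to\infty$.
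\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{subsec:curve}

Let $u$ be a good node. If $u$ has a faulty pair of branches, we delete the two branches of the first such pair. The children of $u$ in the remaining branches are called \textbf{retained}.

Since $u$ has no two disjoint faulty pairs, any two retained children in different branches are linked. At least two of the remaining branches contain children. It follows that every retained child is good, and that
\begin{equation}\label{eq:connected}
\text{any two retained children of $u$ are both linked or equal to a common retained child.}
\end{equation}
If $u$ is perfect, then all its children are retained.

A \textbf{ray} from $u$ is a sequence $u=u_0,u_1,u_2,\dots$ in which each term is a retained child of the preceding one. By Definition~\ref{def:nodes}, the positions converge along every ray, uniformly over rays. Let $\cK(u)$ be the set of their limits. This is a non-empty compact set of limit points of the reduced process. It is the union of the sets $\cK(a)$ over the retained children $a$ of $u$. If $u$ has generation $n$, then
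\begin{equation}\label{eq:diam}
|y-x_u|\le A\lambda^{n/2}\quad\text{for all }y\in\cK(u),\qquad\text{where }A=\frac{\rho}{1-\sqrt\lambda}.
\end{equation}
If $u$ is not good, we set $\cK(u)=\emptyset$.

\begin{lemma}\label{lem:meet}
If $u$ and $v$ are linked, then $\cK(u)\cap\cK(v)\neq\emptyset$.
\end{lemma}

\begin{proof}
At most four branches of $u$ and $v$ are deleted in total. So among the five blocks in Definition~\ref{def:linked}(c), there is one in which no branch of $u$ or $v$ is deleted. In the corresponding refinement, $u_1$ and $v_1$ are retained. The later terms are retained because their parents are perfect, and $(u_R,v_R)$ is again linked. Iterating, we obtain a ray from $u$ and a ray from $v$ whose terms are close every $R$ generations. These two rays have the same limit.
\end{proof}

\begin{lemma}\label{lem:curve}
If $u$ is a good node of generation $0$, then $\cK(u)$ is a curve.
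\end{lemma}

\begin{proof}
We construct a sequence of discrete paths, each refining every edge of the previous one. The $n$-th path consists of times $0=t_0<\dots<t_N=1$, points $f(t_0),\dots,f(t_N)$, and good nodes $w_1,\dots,w_N$ of generation $n$ such that
\[
f(t_{l-1}),\,f(t_l)\in\cK(w_l)\quad\text{for }1\le l\le N,\qquad\text{and}\qquad\bigcup_{l=1}^N\cK(w_l)=\cK(u).
\]
For $n=0$, take $N=1$ and $w_1=u$, and let $f(0)=f(1)$ be any point of $\cK(u)$.

To refine the $l$-th edge, we use~\eqref{eq:connected} to choose a sequence $a_1,\dots,a_k$ of retained children of $w_l$, with $k\ge2$. We require that the sequence includes all retained children, that consecutive terms are linked or equal, and that $f(t_{l-1})\in\cK(a_1)$ and $f(t_l)\in\cK(a_k)$. Divide $[t_{l-1},t_l]$ into $k$ equal intervals and assign the nodes $a_1,\dots,a_k$ to them. At the $j$-th new time, let $f$ be a point of $\cK(a_j)\cap\cK(a_{j+1})$, which exists by Lemma~\ref{lem:meet}.

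This defines $f$ on a dense subset of $[0,1]$. On the $l$-th interval of the $n$-th path, all values of $f$ lie in $\cK(w_l)$, which has diameter at most $2A\lambda^{n/2}$ by~\eqref{eq:diam}. So $f$ is uniformly continuous, and it extends to a continuous map from $[0,1]$ to $\cK(u)$. Its image is compact and meets every $\cK(w_l)$ at every stage. Hence the image is all of $\cK(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
With positive probability, the first branching event of the initial particle is a burst in $J_0$. Call it $u$ and condition on its type. We may assume that $x_u=0$. By Lemma~\ref{lem:curve}, it suffices to show that $\dim_H\cK(u)\ge d-2/\beta$ with positive probability.

Let $\cK=\cK(u)$, and let $\cK'$ be an independent copy. For $|z|\le\sqrt{d/2}$, the sets $\cK$ and $\cK'+z$ have the joint law of the sets attached to a close pair. By Lemmas~\ref{lem:linked} and~\ref{lem:meet}, we have $\PP[z\in\cK-\cK']\ge1-4\epsilon$ for all such $z$. By Fubini's theorem, $\cK-\cK'$ has positive Lebesgue measure with positive probability. On that event, the product formula for dimensions~\cite[Chapter 7]{Falconer} gives
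\[
d\le\dim_H(\cK\times\cK')\le\dim_H\cK+\overline{\dim}_B\,\cK'.
\]

It remains to bound the last term. By~\eqref{eq:diam}, the set $\cK'$ is covered by the balls of radius $Ae^{-n\delta}$ around the nodes of generation $n$. By~\eqref{eq:count} and the Borel--Cantelli lemma, there are almost surely at most $n^2K_+e^{(2n+1)\delta/\beta}$ such nodes for all large $n$. Hence $\overline{\dim}_B\,\cK'\le2/\beta$, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $C_*=\max\{2C_0+2,\,4/\beta_0\}$, and assume that $1\le d\le4/\beta-C_*$. Then $\beta\le\beta_0$. Put $\alpha=\min\{d,\,2/\beta-C_*/2\}$, which is at least $1/2$. We first transfer Proposition~\ref{prop:main} to dimension $d$.

\begin{lemma}\label{lem:project}
There are $p_*>0$ and $r_*<\infty$, depending on $\beta$ and $d$, such that the following holds. Start the reduced process in $\R^d$ from one particle at the origin. With probability at least $p_*$, its set of limit points contains a curve of Hausdorff dimension at least $\alpha$ that lies within distance $r_*$ of the origin.
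\end{lemma}

\begin{proof}
Let $D=\lfloor4/\beta-C_0\rfloor$. Then $D\ge d$ and $D-2/\beta\ge2/\beta-C_*/2$. Run the reduced process in $\R^D$, apply an independent uniform rotation, and project onto the first $d$ coordinates. The result is the reduced process in $\R^d$. This map sends limit points to limit points and curves to curves.

By the Marstrand--Mattila theorem~\cite[Chapter 6]{Falconer}, the projection of a compact set $\cK\subset\R^D$ onto almost every $d$-dimensional subspace has Hausdorff dimension $\min\{d,\dim_H\cK\}$. So Proposition~\ref{prop:main} yields a curve of dimension at least $\alpha$ with positive probability. Since curves are bounded, this probability stays positive if we restrict to a sufficiently large ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:reduced}, we may take $t=1$ and replace $X_1$ by $Y$.

Call a particle alive at an integer time $n$ \emph{successful} if the limit points of its descendants include a curve of dimension at least $\alpha$ within distance $r_*e^{-n/2}$ of its time-$n$ position. By self-similarity and Lemma~\ref{lem:project}, given $Z_n$, the particles are successful independently, each with probability at least $p_*$.

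Fix an open ball $B$, and let $E_n$ be the event that some particle located in $B$ at time $n$ is successful. For every $N\ge1$,
\[
\PP\big[\{Y(B)>0\}\setminus E_n\big]\le\PP\big[Y(B)>0,\ Z_n(B)<N\big]+(1-p_*)^N .
\]
By Lemma~\ref{lem:limit}, we have $Z_n(B)\to\infty$ on the event $Y(B)>0$. Letting $n\to\infty$ and then $N\to\infty$, we see that the left-hand side tends to $0$. So on the event $Y(B)>0$, almost surely $E_n$ occurs for infinitely many $n$.

For large $n$, the curve provided by $E_n$ lies in the concentric ball $2B$ of twice the radius. By Lemma~\ref{lem:support}, it also lies in $\supp Y$. Almost surely, this holds simultaneously for all balls with rational center and radius. Every open set that meets $\supp Y$ contains $2B$ for some such ball $B$ with $Y(B)>0$, which proves the theorem.
\end{proof}

\section{Open problems}\label{sec:open}

We close with some questions that our method leaves unanswered.

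\subsubsection*{The critical dimension}

Our argument gives up a bounded number of dimensions in Lemma~\ref{lem:genealogy}, where the ancestral lines are required to meet bursts regularly. We do not know whether such a loss is necessary.

\begin{prob}
For small $\beta$, is there a dimension $d<4/\beta$ in which $S_t$ is almost surely totally disconnected?
\end{prob}

Theorem~\ref{thm:main} produces singular examples only when $d$ is large.

\begin{prob}
What is the smallest $d$ for which there is $\beta\ge2/d$ such that $S_t$ contains a non-degenerate curve with positive probability?
\end{prob}

The answer is $2$ exactly when the support of classical planar super-Brownian motion contains such curves.

\subsubsection*{Exceptional times and exit measures}

Theorem~\ref{thm:main} concerns a fixed time.

\begin{prob}
In the range of Theorem~\ref{thm:main}, are there exceptional times at which $S_t$ is non-empty and totally disconnected?
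\end{prob}

Abraham and Delmas~\cite{AD} proved that the exit measure from a smooth domain also has totally disconnected support in high dimensions.

\begin{prob}
Find the critical dimension for the exit measure, up to an additive constant.
\end{prob}

\end{document}
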